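\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\def\T{\mathbb{T}}\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}\def\cO{\mathcal{O}}\def\cA{\mathcal{A}}\def\cG{\mathcal{G}}
\def\e{\varepsilon}\def\Leb{\mathrm{Leb}}

\begin{document}

\title{Limiting similarity and number of species for individual-based competitive populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When competition is described by a positive definite kernel, the deterministic Lotka--Volterra theory allows a continuum of species to coexist. It is an old question in ecology how many of them resist random fluctuations. We answer it for demographic noise. We consider the logistic birth and death process with traits in a torus of arbitrary dimension, started from $K$ individuals sampled from a continuous equilibrium. The Fourier coefficients of the kernel decay like $\exp(-\|k\|^{\gamma})$ for some $\gamma>0$. First, we show that the number of species decreases like $K/t$, as if there were no selection. Next, we prove that this decrease stops: from time $K(\log K)^{p}$ on, for a suitable $p$, and up to times $\exp(K^{o(1)})$, the number of species is equivalent to the number of Fourier coefficients of the kernel exceeding $1/K$. For Gaussian competition of width $\sigma$ on a circle, it is equivalent to $\sqrt{2\log K}/(\pi\sigma)$. The proof combines martingale arguments, a volume estimate for quadrature formulas and Hardy inequalities in growing dimension.
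\end{abstract}

\section{Introduction}

How similar two coexisting species can be is one of the basic questions of community ecology (MacArthur and Levins \cite{ML}, Abrams \cite{Ab}). With finitely many resources, the competitive exclusion principle bounds the number of species by the number of limiting factors (Levin \cite{Le}). With a continuum of resources this bound is void. The competition kernel obtained from the overlap of diets is positive definite, and the Lotka--Volterra equations may then have a stable equilibrium in which all traits are present (Roughgarden \cite{Ro}, Pigolotti et al.\ \cite{PLH}). Such equilibria are sensitive to changes of the growth rates (Gyllenberg and Mesz\'ena \cite{GM}), but they occur in the basic case of a homogeneous niche axis.

May and MacArthur \cite{MM} proposed that the limit to similarity is set by noise. Linearizing around a community of equally spaced species in a fluctuating environment, they argued that the community persists when the smallest eigenvalue of its competition matrix exceeds the noise level. This criterion has been disputed (Turelli \cite{Tu}, Abrams \cite{Ab}). Later work turned to the noise caused by individual births and deaths, which is present in every finite population. Capit\'an et al.\ \cite{CCA} studied the extinctions it causes among finitely many competitors. Rogers et al.\ \cite{RMR} and Butterworth and Rogers \cite{BR} found, by simulations and system-size expansions in models with mutation, that it splits a continuum of traits into separate species. To our knowledge, no theorem gives the number of species which it leaves.

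In this paper, we determine this number for the logistic individual-based model of Fournier and M\'el\'eard \cite{FM}, without mutation. The population starts from $K$ individuals with distinct traits, sampled from a continuous equilibrium. If $W$ is the competition kernel, we prove that the number of species settles at
\[
(1+o(1))\,N_K,\qquad N_K=\#\{k\in\mathbb{Z}^d:\ \widehat W(k)\ge 1/K\}.
\]
This is an exclusion principle in which the limiting factors are the modes of competition that a population of size $K$ can resolve, and the bound is attained. It shows that the eigenvalue criterion of \cite{MM}, with noise level $1/K$, is correct to leading order for demographic noise. The surviving species are chosen by the dynamics, and nothing is assumed about their positions.

The closest rigorous results are the following. Jabin and Raoul \cite{JR} proved the convergence of the deterministic model to an evolutionarily stable distribution, by means of an energy which we also use. Bansaye, de la Salle and Raoul \cite{BSR} recently showed that the stochastic model stays close to this distribution for a time exponential in $K$. They assume that it has finitely many atoms and that all other traits have negative fitness. We treat the opposite situation, where every trait has zero fitness at equilibrium. There is then no finite community to linearize around, and the rates of return to equilibrium range over all scales between $1$ and $1/K$.

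The model is defined in Section~\ref{sec:model}. In Section~\ref{sec:mart}, two families of martingales show that selection hardly affects the survival of species up to times slightly smaller than $K$. The number of species is then equivalent to $K/t$ (Theorem~\ref{thm:neutral}), and their traits are not much more special than an independent sample. We deduce in Section~\ref{sec:quad} that no small subset of these traits can imitate the equilibrium, whatever the abundances.

Next (Section~\ref{sec:fixed}), we study the process between two extinctions. It is not reversible, and we compare it with a reversible chain in the sense of quadratic forms. Two Hardy inequalities then show that supernumerary species are lost quickly and that states of high energy are left quickly. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}. Section~\ref{sec:ex} gives examples and lists what remains open.

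\medskip
\noindent{\bf Notation}\\
- We set $\ell=\log K$ and take $K$ large. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $K\to\infty$.\\
- $\T=\R^d/\mathbb{Z}^d$, $\langle\mu,p\rangle=\int p\,d\mu$, and $\widehat\mu(k)$ are the Fourier coefficients of $\mu$. The norm $\|\cdot\|_2$ refers to the Lebesgue measure $\Leb$ on $\T$.\\
- $\|\cdot\|$ is a fixed norm on $\R^d$, whose unit ball has volume $\omega$.\\
- $\Pi_R$ is the space of real trigonometric polynomials with frequencies $\|k\|\le R$, and $P_R$ is the orthogonal projection on it. Its dimension is $D(R)\sim\omega R^d$, and $\|p\|_\infty^2\le D(R)\|p\|_2^2$ for $p\in\Pi_R$.\\
- The letters $c,C$ denote positive constants independent of $K$, whose values may vary.

\section{The model}\label{sec:model}

Each individual carries a trait in $\T$, and a species is the set of individuals with a given trait. The parameters are a kernel $W$, a probability measure $m$ on $\T$ and an integer $K$. The population is represented by the measure $\mu_t$ which gives mass $1/K$ to the trait of each living individual.
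\begin{enumerate}
\item The {\bf initial population} consists of $K$ individuals with independent traits $X_1,\dots,X_K$ of law $m$.
\item {\bf Births} occur at rate $1$ per individual, and the offspring has the trait of its parent.
\item An individual with trait $x$ has a {\bf natural death} rate $1-W*m(x)$, and dies from {\bf competition} at rate $W*\mu_t(x)$.
\end{enumerate}

\noindent{\bf Hypotheses (H):}\\
{\it 1) $W$ is continuous, even and nonnegative, $\widehat W(k)>0$ for all $k$, and there is $\gamma>0$ such that $-\log\widehat W(k)\sim\|k\|^\gamma$ as $k\to\infty$.\\
2) The measure $m$ has a density bounded above and below by positive constants, and $W*m\le1$.}

\medskip
We assume (H) throughout. The growth rate, or fitness, of trait $x$ is
\[
f(x)=W*(m-\mu)(x).
\]
The large population limit on bounded time intervals is $\partial_t\xi=\xi\,W*(m-\xi)$ (see \cite{FM}), of which $m$ is an equilibrium with full support.

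Let $n_i(t)$ be the size of the species with trait $X_i$. Given the traits, $(n_i(t))_i$ is a Markov chain with generator
\begin{equation}\label{gen}
Lu(n)=\sum_i n_i\big(u(n+e_i)-u(n)\big)+\sum_i n_i(1-f_i)\big(u(n-e_i)-u(n)\big),
\end{equation}
where $f_i=f(X_i)$. We are interested in the nonincreasing process
\[
S(t)=\#\{i:\ n_i(t)>0\}.
\]
By (H), $N_K\sim\omega\ell^{d/\gamma}$. Moreover, both $\min_{\|k\|\le R}\widehat W(k)$ and $\rho(R):=\sum_{\|k\|>R}\widehat W(k)$ are equal to $\exp(-(1+o(1))R^\gamma)$ as $R\to\infty$.

The energy of \cite{JR} is here
\[
H(\mu)=\frac12\sum_k\widehat W(k)\,|\widehat\mu(k)-\widehat m(k)|^2=-\frac12\langle\mu-m,f\rangle .
\]
The Cauchy--Schwarz inequality gives
\begin{gather}
\|f\|_\infty^2\le2W(0)H,\qquad\|f-P_Rf\|_\infty^2\le2\rho(R)H,\label{fH}\\
|\langle\mu-m,p\rangle|^2\le\frac{2H}{\min_{\|k\|\le R}\widehat W(k)}\,\|p\|_2^2\qquad(p\in\Pi_R),\label{pH}
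\end{gather}
and a birth or a death changes the energy by
\begin{equation}\label{jump}
H\Big(\mu\pm\frac{\delta_x}K\Big)-H(\mu)=\mp\frac{f(x)}K+\frac{W(0)}{2K^2}.
\end{equation}
We fix an integer $q>4d/\gamma$ and set
\[
t_1=K\ell^{-q},\qquad M=\lceil3\ell^q\rceil .
\]

\section{Martingale properties and the neutral phase}\label{sec:mart}

Let $g_t(x)=\int_0^tf_s(x)\,ds$ be the cumulated fitness of trait $x$, and let
\[
\tau=t_1\wedge\inf\{t:\ \|g_t\|_\infty\ge1\ \text{ or }\ \langle\mu_t,1\rangle\ge4\}.
\]
We first show that $g$ remains small.

\begin{lem}\label{lem:g}
We have $\tau=t_1$ w.h.p., and $\sup_{t\le t_1}\|g_t\|_\infty+\int_0^{t_1}H(\mu_t)\,dt\to0$ in probability.
\end{lem}

\begin{proof}
Put $Z_t=e^{-g_t}\mu_t$. By \eqref{gen}, each $n_i(t)e^{-g_t(X_i)}$ is a local martingale. Before $\tau$, the jumps of $Z$ have mass at most $e/K$ and occur at total rate at most $CK$. Hence, for predictable $\varphi$ with $\|\varphi_s\|_\infty\le2$, Doob's inequality gives
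\begin{equation}\label{doob}
\E\sup_{t\le\tau}\Big|\int_0^t\langle dZ_s,\varphi_s\rangle\Big|^2\le Ct_1/K=C\ell^{-q}.
\end{equation}
Let $R_1=(11\ell)^{1/\gamma}$ and $D_1=D(2R_1)=O(\ell^{d/\gamma})$. Since $\E|\widehat Z_0(k)-\widehat m(k)|^2\le1/K$, the variable
\[
\zeta=\sup_{t\le\tau}\sum_{\|k\|\le2R_1}|\widehat Z_t(k)-\widehat m(k)|
\]
satisfies $\E\zeta\le CD_1\ell^{-q/2}$. Since $\rho(R_1)\le K^{-10}$, we have $\|g_t-P_{R_1}g_t\|_\infty\le5K^{-9}$ for $t\le\tau$. Therefore
\begin{equation}\label{zeta}
|\langle Z_t-m,g_t\rangle|+|\langle Z_t-m,g_t^2\rangle|\le C(\zeta+K^{-9}),\qquad t\le\tau .
\end{equation}

Now $\partial_tg=f$, $e^gZ=\mu$ and $\langle\mu-m,f\rangle=-2H$. The product rule thus yields
\[
\langle Z_t,e^{g_t}-1\rangle-\langle m,g_t\rangle+2\int_0^tH(\mu_s)\,ds=\int_0^t\langle dZ_s,e^{g_s}-1\rangle .
\]
On $[-1,1]$ we have $e^g-1\ge g+g^2/3$. Using \eqref{doob} and \eqref{zeta}, we obtain
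\[
\E\Big[\sup_{t\le\tau}\langle m,g_t^2\rangle+\int_0^\tau H(\mu_s)\,ds\Big]\le CD_1\ell^{-q/2}.
\]
Since $\|g_t\|_\infty\le D_1^{1/2}\|g_t\|_2+5K^{-9}$, it follows that $\E\sup_{t\le\tau}\|g_t\|_\infty^2\le CD_1^2\ell^{-q/2}$, which tends to $0$. Finally, $\langle\mu_\tau,1\rangle\le e(1+\zeta)<4$ w.h.p. So $\tau=t_1$ w.h.p.
\end{proof}

The next martingales come from Kendall's solution \cite{Ke} of the linear birth and death process, run forward in time so as to be adapted. For $a>1$, define $\psi_t(x)$ by
\[
\frac1{\psi_t}=e^{g_t}\Big(a-\int_0^te^{-g_s}ds\Big).
\]
Let $\theta_i$ be the first time at which $\psi_t(X_i)=1$, and let $Y_i$ be the process
\[
1-(1-\psi_t(X_i))^{n_i(t)}
\]
stopped at $\theta_i\wedge\tau$, with the convention $0^0=1$.

\begin{lem}\label{lem:Y}
For any set $I$ of indices, $\prod_{i\in I}Y_i$ is a martingale with values in $[0,1]$, starting from $a^{-|I|}$.
\end{lem}

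\begin{proof}
We have $\partial_t\psi=\psi(\psi-f)$. The generator \eqref{gen} maps $(1-\psi)^{n_i}$ to $n_i(1-\psi)^{n_i-1}\psi(\psi-f)$, which cancels the time derivative. So each $Y_i$ is a bounded martingale. These martingales have finite variation and no common jumps, so their products are martingales too.
\end{proof}

\begin{thm}\label{thm:neutral}
If $t=t_K$ tends to infinity and $t_K\le K\ell^{-q}$, then $t\,S(t)/K\to1$ in probability.
\end{thm}

\begin{proof}
Fix $\e\in(0,1)$. By Lemma~\ref{lem:g}, the event
\[
\Omega_\e=\{\tau=t_1,\ \sup_{s\le t_1}\|g_s\|_\infty\le\e/4\}
\]
holds w.h.p. If $a=(1+\e)t$, then on $\Omega_\e$ we have $\theta_i>t$ for all $i$, so that $Y_i(t)\le{\bf 1}_{\{n_i(t)>0\}}$. If $a=(1-\e)t$, then on $\Omega_\e$ we have $\theta_i<t$, so that
\begin{equation}\label{Yup}
Y_i(t)={\bf 1}_{\{n_i(\theta_i)>0\}}\ge{\bf 1}_{\{n_i(t)>0\}}.
\end{equation}
In both cases, Lemma~\ref{lem:Y} shows that $\sum_iY_i(t)$ has mean $K/a$ and variance at most $K/a$. As $K/a\to\infty$, Chebyshev's inequality concludes.
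\end{proof}

Let $\cA$ be the set of species alive at time $t_1/2$, and let
\[
T_1=\inf\{t\ge t_1/2:\ H(\mu_t)\le1/t_1\}.
\]

\begin{cor}\label{cor:pool}
1) W.h.p., $|\cA|\le M$ and $T_1\le t_1$.

\noindent 2) For every $n\ge1$ and every Borel set $B\subset\T^n$,
\[
\P\big(\Omega_{1/2}\cap\{(X_{i_1},\dots,X_{i_n})\in B\text{ for some distinct }i_1,\dots,i_n\in\cA\}\big)\le(C\ell^q)^n\Leb(B).
\]
\end{cor}

\begin{proof}
Point 1) follows from Theorem~\ref{thm:neutral} and Lemma~\ref{lem:g}. For 2), take $t=t_1/2$ and $a=t_1/4$ in \eqref{Yup}. By Lemma~\ref{lem:Y}, given the traits, the probability that $\Omega_{1/2}$ holds and that $n$ given species belong to $\cA$ is at most $a^{-n}$. It remains to integrate over the traits and to sum over at most $K^n$ choices of indices.
\end{proof}

\section{Quadratures carried by the surviving traits}\label{sec:quad}

By \eqref{pH}, a population of low energy is an accurate quadrature formula for $m$. We show here that such a formula needs many nodes when they are taken among the surviving traits.

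Fix $r>0$ and $\delta,\e\in(0,1)$. In this section, $R=r\ell^{1/\gamma}$ and $D=D(R)$. Let $B_n$ be the closed set of all $y\in\T^n$ for which there are weights $w_i\ge0$ such that
\begin{equation}\label{quad}
\Big|\sum_{i=1}^nw_i\,p(y_i)-\langle m,p\rangle\Big|\le K^{-\delta}\|p\|_2\qquad\text{for all }p\in\Pi_R .
\end{equation}

\begin{prop}\label{prop:quad}
There is $c>0$ such that $\Leb(B_n)\le\exp(-cD\ell^{1/4})$ for $K$ large and all $n\le(1-\e)D$.
\end{prop}

\begin{rema}
The set $B_n$ need not be empty. If $d=1$ and $m=\Leb$, about $D/2$ equally spaced nodes give an exact formula. The lower bound on the number of species therefore cannot be deduced from the size of the energy alone.
\end{rema}

Let $\alpha=\min(1/(2\gamma),1/(4d+4))$. We divide $\T$ into half-open cubes of side $h=1/\lceil R\ell^{-\alpha}\rceil$, which we call \emph{cells}. Their number $h^{-d}$ is of order $D\ell^{-\alpha d}$. We need the following form of Cartan's classical estimate on small values.

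\begin{lem}\label{lem:cartan}
There is $c>0$ such that, with $a=c\ell^{-\alpha}$, we have $\int_Q|p|^{-a}\le C$ for every cell $Q$ and every $p\in\Pi_R$ with $\|p\|_2=1$ and $\sup_Q|p|\ge1$.
\end{lem}

\begin{proof}
Take $x_0\in\overline Q$ with $|p(x_0)|\ge1$ and a Euclidean unit vector $\theta$. Put $F(z)=p(x_0+z\sqrt d\,h\theta)$. For complex $|z|\le4$, we have $|F|\le\sqrt D\,e^{CRh}\le e^A$, where $A=C\ell^\alpha\ge1$. By Jensen's formula, $F$ has at most $2A$ zeros $z_j$ in $\{|z|<2\}$. Write
\[
F(z)=F_0(z)\prod_j\frac{2(z-z_j)}{4-\bar z_jz}.
\]
On that disc, $F_0$ has no zero, $|F_0|\le e^A$ and $|F_0(0)|\ge1$. Harnack's inequality for $A-\log|F_0|$ gives $|F_0|\ge e^{-2A}$ on $\{|z|\le1\}$. Thus $|F(t)|\ge e^{-2A}\prod_j(|t-z_j|/3)$ on $[0,1]$. With $a=1/(4A)$, H\"older's inequality gives $\int_0^1|F|^{-a}\le C$. We conclude by using polar coordinates around $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
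Let $y\in B_n$, with weights $w$. Taking $p=1$ in \eqref{quad} shows that $\sum_iw_i\le2$.

\emph{Step 1. Every cell contains a node of weight at least $D^{-3}$.} Fix an integer $s$ with $2s\alpha>d/\gamma$, and let
\[
p(x)=\prod_{j=1}^d\Big(\frac{\sin\pi\nu x_j}{\nu\sin\pi x_j}\Big)^{2s},\qquad\nu=\lfloor cR\rfloor,
\]
with $c$ so small that $p\in\Pi_R$. Translate $p$ to the centre of a cell. Then $0\le p\le1$ and $\langle m,p\rangle\ge cR^{-d}$, while $p\le(\nu h)^{-2s}=o(R^{-d})$ outside the cell. By \eqref{quad}, the cell has total weight at least $cR^{-d}$. The claim follows because $n\le D$.

\emph{Step 2. Choice of $J=\lfloor\e h^{-d}/4\rfloor$ nodes.} Let $\Pi'=\Pi_{R-\|e_1\|}$. We choose distinct cells $Q_1,\dots,Q_J$, and in each of them a node of weight at least $D^{-3}$. We relabel these nodes $y_1,\dots,y_J$. Suppose that $j-1$ of them have been chosen. Let $U$ be the space of all $p\in\Pi'$ which vanish at the $n$ nodes and satisfy $\partial_1p(y_i)=0$ for $i<j$. Since $J=o(D)$, its dimension is at least $\e D/2$. The function
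\[
x\mapsto\max\{p(x)^2:\ p\in U,\ \|p\|_2=1\}
\]
is the sum of the squares of an orthonormal basis of $U$. It is bounded by $D$ and its integral is at least $\e D/2$. Hence it is at least $1$ on a set of measure greater than $\e/4\ge Jh^d$. We take for $Q_j$ a new cell meeting this set, and we choose $y_j\in Q_j$ by Step 1.

There are at most $(nh^{-d})^J\le e^{CD\log\ell}$ possibilities for the labels and the cells. We fix one of them, and we also fix $y_{J+1},\dots,y_n$. For $j\le J$, let $p_j$ maximize $\sup_{Q_j}|p|$ among the $p\in\Pi'$ such that $\|p\|_2=1$ and
\[
p(y_i)=0\quad(i>J),\qquad p(y_i)=\partial_1p(y_i)=0\quad(i<j).
\]
We choose $p_j$ as a measurable function of $y_1,\dots,y_{j-1}$. Let $B'$ be the set of $(y_1,\dots,y_J)\in Q_1\times\dots\times Q_J$ such that $\sup_{Q_j}|p_j|\ge1$ for all $j$, and such that \eqref{quad} holds for some weights with $w_1,\dots,w_J\ge D^{-3}$. By the above construction and Fubini's theorem, it suffices to prove that $\Leb(B')\le\exp(-cD\ell^{1/4})$.

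\emph{Step 3. Degenerate configurations.} Let $\Delta(y)=\prod_{j\le J}|p_j(y_j)|$ and $\Lambda=\exp(\ell^{1/2})$. Integrating in $y_J,\dots,y_1$ in this order, Lemma~\ref{lem:cartan} gives $\int_{B'}\Delta^{-a}\le C^J$. Since $J\ge cD\ell^{-\alpha d}$ and $\alpha(d+1)\le1/4$,
\[
\Leb\big(B'\cap\{\Delta<\Lambda^{-J}\}\big)\le(C\Lambda^{-a})^J\le\exp(-cD\ell^{1/4}).
\]

\emph{Step 4. The other configurations.} Fix the last $d-1$ coordinates of each of $y_1,\dots,y_J$. The first coordinates range over a cube of $\R^J$, which we cut into small cubes of side $h_1\sim K^{-\delta/2}$. Consider a small cube containing a point $y^0\in B'$ with $\Delta(y^0)\ge\Lambda^{-J}$. Write its points as $y_i=y_i^0+u_ie_1$, with $|u_i|\le h_1$. Let $p_j$ be the polynomials associated with $y^0$, and let
\[
\tilde p_j(x)=p_j(x)\sin2\pi(x_1-y^0_{j,1}).
\]
These $2J$ functions belong to $\Pi_R$, have norm at most $1$, and vanish at $y_{J+1},\dots,y_n$. Define a linear map of $\R^{2J}$ by
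\[
\mathcal L(w,v)=\Big(\sum_{i\le J}\big[w_i\varphi(y_i^0)+v_i\partial_1\varphi(y_i^0)\big]\Big)_{\varphi=p_1,\tilde p_1,\dots,p_J,\tilde p_J}.
\]
It is block triangular, and its $j$th diagonal block has determinant $2\pi p_j(y_j^0)^2$. So $|\det\mathcal L|\ge\Lambda^{-2J}$.

Suppose that the point with coordinates $u$ lies in $B'$, with weights $w$. The derivatives of order at most two of the functions $\varphi$ are bounded by $\ell^C$. By \eqref{quad} and Taylor's formula, the vector $\mathcal L(w',(w'_iu_i)_i)$ is then within sup-distance $r_0=\ell^Ch_1^2$ of the fixed vector $(\langle m,\varphi\rangle)_\varphi$, for every $w'\in\prod_{i\le J}[w_i,w_i+h_1^2]$. The map $(w',u)\mapsto(w',(w_i'u_i)_i)$ is injective on $\{w_i'\ge D^{-3}\}$, with Jacobian at least $D^{-3J}$. Comparing volumes, the part of $B'$ in the small cube has measure at most
\[
h_1^{-2J}D^{3J}(2r_0)^{2J}\Lambda^{2J}\le(\ell^C\Lambda^2h_1^2)^J .
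\]
There are at most $h_1^{-J}$ small cubes. Integrating over the coordinates that were fixed, we get
\[
\Leb\big(B'\cap\{\Delta\ge\Lambda^{-J}\}\big)\le(\ell^C\Lambda^2h_1)^J\le K^{-\delta J/3}\le\exp(-cD\ell^{1/4}).\qedhere
\]
\end{proof}

Since $\sum_{n\le D}(C\ell^q)^n\exp(-cD\ell^{1/4})\to0$, Corollary~\ref{cor:pool} now gives the following.

\begin{cor}\label{cor:quad}
W.h.p., every formula \eqref{quad} with nonnegative weights and nodes in $\{X_i:i\in\cA\}$ has more than $(1-\e)D(R)$ nodes.
\end{cor}

\setcounter{equation}{0}
\section{Estimates for a fixed set of species}\label{sec:fixed}

In this section, we fix $S\le M$ traits $x_1,\dots,x_S$. We identify $z\in[0,\infty)^S$ with the measure $\sum_iz_i\delta_{x_i}$, and a state $n$ with $z=n/K$. Given a constant $c_0>0$, we consider levels of energy
\begin{equation}\label{eta}
M^4/K\le\eta\le K^{-c_0},\qquad\bar\eta=5M^2\eta,
\end{equation}
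and the set of states
\[
\cO=\{n:\ \min_in_i>M^2,\ H(n)\le\bar\eta\}.
\]
All the estimates are uniform in $S$, in the traits and in $\eta$. When $H\le2\bar\eta$, \eqref{fH} and \eqref{pH} give $\|f\|_\infty\le K^{-c_0/3}$ and $\langle\mu,1\rangle\le2$. In particular, $|\cO|\le(2K)^M$. Moreover, $KH$ varies by $o(1)$ within sup-distance $1$ of any point of $\cO$.

\subsection{Comparison with a reversible chain}

Let $L^0$ be the generator obtained from \eqref{gen} by replacing $1-f_i$ with
\[
\vartheta_i=\exp\big(-f_i-W(0)/(2K)\big).
\]
By \eqref{jump}, it satisfies detailed balance on $\{n_i\ge1,\ i\le S\}$ with respect to
\[
\pi(n)=e^{-KH(n)}\prod_in_i^{-1},
\]
a discrete analogue of Wright's density of gene frequencies. For $u$ supported in $\cO$, we write $\|u\|_\pi^2=\sum\pi u^2$ and
\[
\cE(u)=\langle u,-L^0u\rangle_\pi=\sum_{n,i}\pi(n)\,n_i\big(u(n+e_i)-u(n)\big)^2 .
\]

\begin{lem}\label{lem:exp}
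1) The function $G=e^{KH/2}$ satisfies $LG\le CG$ on $\{H\le\bar\eta\}$.

\noindent 2) For $u$ supported in $\cO$, $\ \sum\pi u^2K\langle\mu,f^2\rangle\le C\big(\cE(u)+\|u\|_\pi^2\big)$.
\end{lem}

\begin{proof}
By \eqref{jump} and $\sum_in_i\le2K$,
\[
\frac{LG}G=\sum_in_i\Big(-\frac{f_i^2}4+O(|f_i|^3)\Big)+O(1),\qquad
\frac{L^0G}G=-\sum_in_i(1-e^{-f_i/2})^2+O(1).
\]
The first formula proves 1). The second proves 2), by the Barta inequality $\sum\pi u^2(-L^0G/G)\le\cE(u)$. The latter holds edge by edge, since $(u-u')^2\ge(u^2/G-u'^2/G')(G-G')$ for $G,G'>0$.
\end{proof}

\begin{lem}\label{lem:form}
For $u$ supported in $\cO$,
\[
\langle u,-Lu\rangle_\pi\ge\frac14\cE(u)-\kappa\|u\|_\pi^2,\qquad\text{where}\quad\kappa=C\,\frac{(\log\ell)^{d/\gamma}}K+\frac{\bar\eta}{M^7}.
\]
\end{lem}

\begin{proof}
Let $\chi=\|f\|_\infty^2$. Since $1-f_i-\vartheta_i=O(f_i^2+1/K)$, Young's inequality gives
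\begin{equation}\label{young}
|\langle u,(L-L^0)u\rangle_\pi|\le\frac12\cE(u)+C\sum\pi u^2\chi\,K\langle\mu,f^2\rangle+\frac CK\|u\|_\pi^2 .
\end{equation}
A jump changes $\sqrt\chi$ by at most $W(0)/K$, and $\chi=o(1)$ near $\cO$. Hence
\[
\cE(u\sqrt\chi)\le o(1)\cE(u)+C\|u\|_\pi^2/K .
\]
Applying Lemma~\ref{lem:exp} to $u\sqrt\chi$, we get
\begin{equation}\label{quartic}
\sum\pi u^2\chi\,K\langle\mu,f^2\rangle\le o(1)\cE(u)+\frac CK\|u\|_\pi^2+C\sum\pi u^2\chi .
\end{equation}

To bound the last sum, let $R_0=((7q+2)\log\ell)^{1/\gamma}$ and $D_0=D(R_0)$. Then $D_0=O((\log\ell)^{d/\gamma})$ and $D_0\rho(R_0)=o(M^{-7})$. Put $\bar f=P_{R_0}f$. On $\cO$, inequality \eqref{pH} applied to $\bar f^2\in\Pi_{2R_0}$ gives
\[
|\langle\mu-m,\bar f^2\rangle|\le\ell^C\bar\eta^{1/2}\|\bar f\|_2^2=o(\|\bar f\|_2^2).
\]
So $\|\bar f\|_\infty^2\le D_0\|\bar f\|_2^2\le CD_0\langle\mu,\bar f^2\rangle$. By \eqref{fH}, it follows that
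\[
\chi\le CD_0\langle\mu,f^2\rangle+CD_0\rho(R_0)\bar\eta .
\]
Using Lemma~\ref{lem:exp} once more,
\[
\sum\pi u^2\chi\le\frac{CD_0}K\big(\cE(u)+\|u\|_\pi^2\big)+o(M^{-7})\,\bar\eta\,\|u\|_\pi^2 .
\]
Together with \eqref{young} and \eqref{quartic}, this proves the lemma.
\end{proof}

\subsection{Two Hardy inequalities}

It is easier to bound $\cE$ from below in continuous variables. On $(0,\infty)^S$, let
\[
\tilde\pi(dz)=e^{-KH(z)}\prod_i\frac{dz_i}{z_i},\qquad\tilde\cE(v)=\frac1K\int\sum_iz_i(\partial_iv)^2\,d\tilde\pi .
\]

\begin{lem}\label{lem:interp}
Let $u$ be supported in $\cO$, and let $v(z)$ be the multilinear interpolation of $u$ at the point $Kz$. If $\tilde\cE(v)\ge\lambda\int v^2d\tilde\pi$ with $0<\lambda\le1$, then $\cE(u)\ge c\lambda\|u\|_\pi^2$.
\end{lem}

\begin{proof}
In the variable $y=Kz$, we have $v=\E u(\xi)$, where the $\xi_i$ are independent random roundings of the $y_i$ with means $y_i$. On a unit lattice cube with a vertex in $\cO$, the density of $\tilde\pi$ in this variable equals $1+o(1)$ times the value of $\pi$ at any vertex. This is because $KH$ varies by $o(1)$ and $S/M^2\to0$.

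The derivative $\partial v/\partial y_i$ is the mean of the increments of $u$ along the edges of direction $i$ of the cube. Jensen's inequality thus gives $\tilde\cE(v)\le C\cE(u)$. By the Efron--Stein inequality \cite{ES}, $\E u(\xi)^2-v^2$ is at most the sum over $i$ of the mean squares of these increments. After integration, $\|u\|_\pi^2\le C\int v^2d\tilde\pi+C\cE(u)$. The lemma follows.
\end{proof}

The function $H$ is convex, quadratic and coercive on $[0,\infty)^S$. Let $H_*$ be its minimum on this set.

\begin{lem}\label{lem:hardy}
Let $u$ be supported in $\cO$.

\noindent 1) Let $\e\in(0,1)$ and $R=((1+\e)\ell)^{1/\gamma}$. If $S\ge(1+\e)D(R)$, then $\cE(u)\ge c\e^2(S/K)\|u\|_\pi^2$.

\noindent 2) If $u$ is supported in $\{H\ge H_*+\eta\}$, then $\cE(u)\ge c\eta M^{-2}\|u\|_\pi^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:interp}, we may work with the interpolation $v$. It is Lipschitz, with compact support in $\{z\in(0,\infty)^S:\sum_iz_i\le3\}$. We use the usual vector field method. If $\nu$ is a measure with a smooth positive density on an open part of an affine subspace and $X$ is a tangent vector field, integration by parts gives
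\begin{equation}\label{ibp}
\Big|\int v^2\,\mathrm{div}_\nu X\,d\nu\Big|\le2\Big(\int v^2\sum_i\frac{X_i^2}{z_i}\,d\nu\Big)^{1/2}\Big(\int\sum_iz_i(\partial_iv)^2d\nu\Big)^{1/2}.
\end{equation}
In both parts, we use a point $w\in[0,\infty)^S$ with $\sum_iw_i\le3$ and the function $b(z)=\sum_iw_i/z_i$. On the support of $v$,
\begin{equation}\label{Xb}
\sum_i\frac{(z_i-w_i)^2}{z_i}\le3+3b(z).
\end{equation}

1) Since $K\rho(R)\le1$, the frequencies $\|k\|>R$ contribute at most a constant to $KH$ on the support of $v$. We may therefore remove them from $H$ in $\tilde\pi$. What remains of $H$ is constant on each translate of
\[
V=\Big\{\zeta\in\R^S:\ \sum_i\zeta_ip(x_i)=0\text{ for all }p\in\Pi_R\Big\}.
\]
The dimension $s$ of $V$ is at least $S-D(R)\ge\e S/2$. By Fubini's theorem, it suffices to work on one translate of $V$, with the measure $\nu=\prod_iz_i^{-1}dz$, and with $\int v^2d\nu=1$.

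Let $w=\int z\,v^2d\nu$ and $X=z-w$. Then $X$ is tangent and $\mathrm{div}_\nu X=b-(S-s)$. By Jensen's inequality, $\bar b:=\int b\,v^2d\nu\ge S$. Hence the left side of \eqref{ibp} is at least $(s/S)\bar b$. By \eqref{Xb}, the first integral on the right is at most $6\bar b$. Therefore
\[
\int\sum_iz_i(\partial_iv)^2d\nu\ge\frac{(s/S)^2\,\bar b}{24}\ge\frac{\e^2S}{96}.
\]

2) Let now $w$ minimize $H$ on $[0,\infty)^S$, and put
\[
X=w-z,\qquad a(z)=K\nabla H(z)\cdot(z-w).
\]
By convexity, $a\ge K(H-H_*)\ge K\eta/2\ge27S$ on the support of $v$. The function $a$ is the sum of a linear and a quadratic form in $z-w$, both nonnegative on $[0,\infty)^S$. Hence $X\cdot\nabla a\ge-2a$. Moreover,
\[
\mathrm{div}_{\tilde\pi}X=a-b,\qquad X\cdot\nabla b=b-\sum_i(w_i/z_i)^2\le b-b^2/S .
\]
For $\phi=(a-b)/(a+b)\in[-1,1]$, we deduce that
\[
\mathrm{div}_{\tilde\pi}(\phi X)\ge\frac{(a-b)^2}{a+b}+\frac{2ab}{(a+b)^2}\Big(\frac bS-3\Big).
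\]
If $a/2\le b\le2a$, the second term is at least $2(a+b)/(27S)$. Otherwise, the first term is at least $(a+b)/9$ and the second at least $-3/2$. In both cases, $\mathrm{div}_{\tilde\pi}(\phi X)\ge(a+b)/(18S)$. Applying \eqref{ibp} to $\phi X$ and using \eqref{Xb}, we obtain
\[
K\tilde\cE(v)\ge cS^{-2}\int(a+b)v^2d\tilde\pi\ge cK\eta M^{-2}\int v^2d\tilde\pi .\qedhere
\]
\end{proof}

For $\cG\subset\cO$, let $p_t^{\cG}(x,y)$ be the transition probabilities of the chain \eqref{gen} killed when it leaves $\cG$.

\begin{prop}\label{prop:kernel}
Assume one of the following:

\noindent (a) $\cG=\cO$, $\eta=M^4/K$, and $S$ satisfies the assumption of Lemma~\ref{lem:hardy} 1) for a fixed $\e$;

\noindent (b) $\cG\subset\{H\ge H_*+\eta\}$.

\noindent Then, for $K$ large, $x,y\in\cG$ and $t\ge0$,
\[
p_t^{\cG}(x,y)\le(2K)^M\exp\Big(-\frac tK-\frac K2\big(H(y)-H(x)\big)\Big).
\]
\end{prop}

\begin{proof}
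In case (a), $\kappa=O((\log\ell)^{d/\gamma}/K)$, whereas $S\ge c\ell^{d/\gamma}$. In case (b), \eqref{eta} gives $\kappa+1/K=o(\eta M^{-2})$. In both cases, Lemmas~\ref{lem:form} and~\ref{lem:hardy} show that $\langle u,-Lu\rangle_\pi\ge\|u\|_\pi^2/K$ for all $u$ supported in $\cG$. The killed semigroup thus has norm at most $e^{-t/K}$ in $L^2(\pi)$. This implies $p_t^{\cG}(x,y)\le e^{-t/K}(\pi(y)/\pi(x))^{1/2}$, whence the result.
\end{proof}

\section{Number of species on long time scales}\label{sec:main}

We can now state our main result.

\begin{thm}\label{thm:main}
Assume (H), and let $\e>0$ and $\beta\in(0,1)$. With high probability,
\[
\big((1-\beta)^{d/\gamma}-\e\big)N_K\le S(t)\le(1+\e)N_K\qquad\text{for all }t\in\big[K(\log K)^{10q},\ \exp(K^\beta)\big].
\]
In particular, if $t_K\ge K(\log K)^{10q}$ and $\log\log t_K=o(\log K)$, then
\[
\frac{S(t_K)}{N_K}\longrightarrow1\quad\text{in probability.}
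\]
\end{thm}

We work on the event of Corollary~\ref{cor:pool} 1) and restart the process at time $T_1$. At that time, there are at most $M$ species and $H\le\ell^q/K$. For $\eta$ as in \eqref{eta}, let
\[
\tau^*=\inf\{t\ge T_1:\ H(\mu_t)>\bar\eta\}.
\]
We divide the time after $T_1$ into successive \emph{cycles}. A cycle begins with a \emph{waiting period}, possibly of length zero, which ends as soon as some living species has at most $M^2$ individuals. It continues with a \emph{final period} of length $M^2$. During a waiting period, the set of species does not change, and the state stays in the corresponding set $\cO$ until $\tau^*$.

\begin{prop}\label{prop:cycles}
W.h.p., fewer than $M^2$ cycles are completed before $\tau^*$, and $\tau^*>T_1+\exp(K\eta/4)$.
\end{prop}

\begin{proof}
At the beginning of a final period, some species has between $1$ and $M^2$ individuals. Until $\tau^*$, its size is dominated by a linear birth and death process with birth rate $1$ and death rate $1-K^{-c_0/3}$. Started from $M^2$ individuals, this process is extinct at time $M^2$ with probability tending to $1/e$. So, given the past, each final period contains $\tau^*$ or the loss of a species with probability at least $1/4$. There are at most $M$ species, and the energy of the empty population exceeds $\bar\eta$. This proves the first assertion.

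Let $T=\exp(K\eta/4)$. Consider a cycle which starts before $\tau^*$, with energy $H_0\le\bar\eta-4\eta$. We claim that, given the past, the probability that $H$ exceeds $H_0+4\eta$ during this cycle and by time $T_1+T$ is at most
\begin{equation}\label{rise}
TK^{CM}e^{-K\eta/2}+e^{CM^2-K\eta/2}.
\end{equation}

For the species present in the waiting period, we have $H_*\le H_0$. So Proposition~\ref{prop:kernel} (b) applies to
\[
\cG=\{n\in\cO:\ H_0+\eta\le H(n)\le H_0+3\eta\}.
\]
A jump changes $H$ by at most $1/K$. In order to exceed $H_0+3\eta$ during the waiting period, its end included, the chain must jump into $\cG$ at a state $x$ with $H(x)\le H_0+\eta+1/K$. It must then visit a state $y$ with $H(y)\ge H_0+3\eta-1/K$ before leaving $\cG$. The jump rates are at most $CK$, so for given $x$ and $y$ this has probability at most
\[
CK\int_0^\infty p_t^{\cG}(x,y)\,dt\le CK^2(2K)^Me^{-K\eta/2}.
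\]
There are at most $(2K)^M$ states $y$, and the expected number of jumps between $T_1$ and $\tau^*\wedge(T_1+T)$ is at most $CKT$. This gives the first term of \eqref{rise}.

By Lemma~\ref{lem:exp} 1), the process $\exp(KH(\mu_t)/2-Ct)$ stopped at $\tau^*$ is a supermartingale. The maximal inequality bounds the probability of a further rise of $\eta$ during the final period by the second term of \eqref{rise}. The claim is proved.

Since $K\eta\ge M^4$ and $M\ge\ell$, the bound \eqref{rise} is $o(M^{-2})$. The energy at time $T_1$ is at most $\eta$. Hence, w.h.p., it stays below $(4M^2+1)\eta\le\bar\eta$ during the first $M^2$ cycles, up to time $T_1+T$. Together with the first assertion, this shows that $\tau^*>T_1+T$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $S$ is nonincreasing, it suffices to prove each bound at one end of the time interval. In what follows, $\e>0$ is arbitrarily small.

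\emph{Upper bound.} Take $\eta=M^4/K$ and $R=((1+\e)\ell)^{1/\gamma}$. Consider a waiting period with at least $(1+\e)D(R)$ species. By Proposition~\ref{prop:kernel} (a), the probability that it lasts longer than $KM^7$ before $\tau^*$ is at most
\[
(2K)^{2M}\exp\big(-M^7+K\bar\eta/2\big)=(2K)^{2M}\exp\big(-M^7+5M^6/2\big)=o(M^{-2}).
\]
So w.h.p.\ this happens in none of the first $M^2$ cycles. Let $t=T_1+2KM^9$. By Proposition~\ref{prop:cycles}, w.h.p.\ $t<\tau^*$ and fewer than $M^2$ cycles are completed by time $t$. These facts are incompatible with $S(t)\ge(1+\e)D(R)$, since each of these cycles would then last at most $KM^7+M^2$. The upper bound follows, because $t\le K\ell^{10q}$ and $D(R)\sim(1+\e)^{d/\gamma}N_K$.

\emph{Lower bound.} Take $\eta=4K^{\beta-1}$, $t=\exp(K^\beta)$ and $R=((1-\beta-\e)\ell)^{1/\gamma}$. By Proposition~\ref{prop:cycles}, w.h.p.\ $H(\mu_t)\le\bar\eta=K^{\beta-1+o(1)}$. Since $\min_{\|k\|\le R}\widehat W(k)=K^{\beta+\e-1+o(1)}$, inequality \eqref{pH} gives
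\[
|\langle\mu_t-m,p\rangle|\le K^{-\e/3}\|p\|_2\qquad\text{for all }p\in\Pi_R .
\]
Thus $\mu_t$ is a formula \eqref{quad} with $\delta=\e/3$, and its $S(t)$ nodes are traits of species of $\cA$. By Corollary~\ref{cor:quad}, w.h.p.
\[
S(t)>(1-\e)D(R)\sim(1-\e)(1-\beta-\e)^{d/\gamma}N_K .
\]
This proves the lower bound. The last assertion follows by taking $\beta$ small.
\end{proof}

\section{Examples and open questions}\label{sec:ex}

In the examples, $m$ is the Lebesgue measure and $t_K$ is as in the last assertion of Theorem~\ref{thm:main}. For instance, one may take $t_K=K^a$ with $a>1$. Equivalences are in probability.

\subsection{Example 1. Gaussian competition on a niche axis}

Let $d=1$ and let $W$ be the periodized Gaussian density with standard deviation $\sigma$. Then $\widehat W(k)=\exp(-2\pi^2\sigma^2k^2)$, and
\[
S(t_K)\sim\frac{\sqrt{2\log K}}{\pi\sigma}.
\]
This kernel is the overlap of two Gaussian diets with standard deviation $w=\sigma/\sqrt2$. The mean distance between neighbouring species is therefore equivalent to
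\[
\frac{\pi w}{\sqrt{\log K}} .
\]
For equally spaced species at distance $s\ll w$, the smallest eigenvalue of the competition matrix is $\exp(-(1+o(1))\pi^2w^2/s^2)$. Setting it equal to $1/K$, as the criterion of \cite{MM} suggests, gives the same distance. There is thus no limit to similarity uniform in the population size, but the population size must be raised to the fourth power in order to double the number of species.

\subsection{Example 2. Several traits, and heavier tails}

For the isotropic Gaussian kernel in dimension $d$,
\[
S(t_K)\sim v_d\Big(\frac{\log K}{2\pi^2\sigma^2}\Big)^{d/2},
\]
where $v_d$ is the volume of the Euclidean unit ball. For the periodized Cauchy kernel on the circle, $\widehat W(k)=e^{-2\pi\sigma|k|}$ and $S(t_K)\sim\log K/(\pi\sigma)$. Hence diversity depends on the regularity of the kernel, and not only on its width.

\subsection{Open questions}

At times $\exp(K^\beta)$ with $\beta\in(0,1)$ fixed, Theorem~\ref{thm:main} determines $S(t)$ only up to a constant factor. We expect the lower bound $(1-\beta)^{d/\gamma}N_K$ to be sharp, but we have not proved it. Our results do not describe the transition between the two regimes, which takes place between the times $K\ell^{-q}$ and $K\ell^{10q}$. They concern the mean distance between species, not the smallest one. Finally, they do not cover environmental noise, kernels with polynomially decaying Fourier coefficients, or mutations. Mutations could move the species towards the efficient configurations which Section~\ref{sec:quad} excludes here.

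\begin{thebibliography}{99}
\bibitem{Ab} P. Abrams. The theory of limiting similarity. \emph{Annu. Rev. Ecol. Syst.} 14 (1983), 359--376.
\bibitem{BSR} V. Bansaye, V. de la Salle, G. Raoul. Metastability of a stochastic competitive model with large phenotypic diversity. arXiv:2612.01338 (2026).
\bibitem{BR} E. M. Butterworth, T. Rogers. Slow evolution towards generalism in a model of variable dietary range. arXiv:2603.17754 (2026).
\bibitem{CCA} J. A. Capit\'an, S. Cuenda, D. Alonso. Stochastic competitive exclusion leads to a cascade of species extinctions. arXiv:1608.03594 (2016).
\bibitem{ES} B. Efron, C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981), 586--596.
\bibitem{FM} N. Fournier, S. M\'el\'eard. A microscopic probabilistic description of a locally regulated population and macroscopic approximations. \emph{Ann. Appl. Probab.} 14 (2004), 1880--1919.
\bibitem{GM} M. Gyllenberg, G. Mesz\'ena. On the impossibility of coexistence of infinitely many strategies. \emph{J. Math. Biol.} 50 (2005), 133--160.
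\bibitem{JR} P.-E. Jabin, G. Raoul. On selection dynamics for competitive interactions. \emph{J. Math. Biol.} 63 (2011), 493--517.
\bibitem{Ke} D. G. Kendall. On the generalized ``birth-and-death'' process. \emph{Ann. Math. Statist.} 19 (1948), 1--15.
\bibitem{Le} S. A. Levin. Community equilibria and stability, and an extension of the competitive exclusion principle. \emph{Amer. Natur.} 104 (1970), 413--423.
\bibitem{ML} R. MacArthur, R. Levins. The limiting similarity, convergence, and divergence of coexisting species. \emph{Amer. Natur.} 101 (1967), 377--385.
\bibitem{MM} R. M. May, R. H. MacArthur. Niche overlap as a function of environmental variability. \emph{Proc. Natl. Acad. Sci. USA} 69 (1972), 1109--1113.
\bibitem{PLH} S. Pigolotti, C. L\'opez, E. Hern\'andez-Garc\'ia. Species clustering in competitive Lotka--Volterra models. \emph{Phys. Rev. Lett.} 98 (2007), 258101.
\bibitem{RMR} T. Rogers, A. J. McKane, A. G. Rossberg. Demographic noise can lead to the spontaneous formation of species. \emph{Europhys. Lett.} 97 (2012), 40008.
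\bibitem{Ro} J. Roughgarden. \emph{Theory of Population Genetics and Evolutionary Ecology}. Macmillan, 1979.
\bibitem{Tu} M. Turelli. Does environmental variability limit niche overlap? \emph{Proc. Natl. Acad. Sci. USA} 75 (1978), 5085--5089.
\end{thebibliography}

\end{document}
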